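\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title[The minimum $b_2$ problem for almost all RAAGs]{The minimum $b_2$ problem for almost all right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h(G)$ be the least second Betti number of a closed oriented 4-manifold with fundamental group $G$. Hildum conjectured that for a right-angled Artin group, $h(G)$ equals a lower bound coming from mod 2 cup products. We prove this for almost all graphs: for a random graph on $n$ vertices with edge probability at least $Cn^{-2/5}(\log n)^{1/5}$, the invariant $h(G)$ is the number of edges, rounded up to an even number. This density is optimal up to the constant.

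We also prove the conjecture, with an explicit formula, for graph products of free groups of rank divisible by 58 over an arbitrary graph. Finally, for any finitely presented group $G$ with torsion-free abelianization and all large $k$, we determine $h(G\times\Z^k)$ to within one, and exactly for half of the values of $k$.
\end{abstract}

\maketitle

\section{Introduction}

Every finitely presented group $G$ is the fundamental group of a closed oriented 4-manifold, and one would like to know how small such a manifold can be. Write $\mathcal M(G)$ for the class of these manifolds, taken in the topological category, and put
\[
h(G)=\min\{b_2(M)\mid M\in\mathcal M(G)\}.
\]
The \emph{minimum $b_2$ problem} asks for $h(G)$. It is equivalent to finding the Hausmann-Weinberger invariant $q(G)=2-2b_1(G)+h(G)$ of \cite{HW}, which is Problem 4.59 in Kirby's list \cite{Kirby}. Exact answers are scarce. They include the calculations of Kotschick \cite{Kot} for surface groups, Kirk and Livingston \cite{KL} for free abelian groups, Adem and Hambleton \cite{AH} for some finite groups, and Sun and Wang \cite{SW} for many 3-manifold groups. Miller Eismeier \cite{ME} gives a recent summary, and shows that the smooth and topological versions of the problem can have different answers.

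A finite graph $\Gamma$ determines a right-angled Artin group, or RAAG, which we denote by $G_\Gamma$. Its generators are the vertices, and its relations say that adjacent vertices commute. Thus $b_2(G_\Gamma)$ is the number of edges. For a RAAG $G$, let $m_2(G)$ be the largest rank of the form
\begin{equation}\label{form}
H^2(G;\Z_2)\times H^2(G;\Z_2)\to\Z_2,\qquad (x,y)\mapsto\langle x\cup y,\alpha\rangle
\end{equation}
as $\alpha$ ranges over $H_4(G;\Z_2)$. Hildum \cite{Hil} showed that $2b_2(G)-m_2(G)\le h(G)$, and called $G$ \emph{cohomologically minimal} if equality holds.

\begin{conj}[{Hildum, \cite[Conjecture 1.3]{Hil}}]\label{conjecture}
Every RAAG is cohomologically minimal.
\end{conj}

Complete graphs are covered by \cite{KL}. Hildum treated graphs without 4-cliques, certain grids and strings of small cliques, and graphs assembled from these by simple gluings. Together these make up a vanishing proportion of all graphs. Our first theorem solves the problem for almost all of them.

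\begin{theorem}\label{random}
There is a constant $C$ with the following property. Let $\Lambda$ be a graph with $n$ vertices, each of degree at least $\frac{399}{400}n$, and let
\[
Cn^{-2/5}(\log n)^{1/5}\le p\le 1.
\]
Form $\Gamma$ by keeping each edge of $\Lambda$ independently with probability $p$. Then with probability tending to $1$ as $n\to\infty$, uniformly in $\Lambda$ and $p$, the group $G=G_\Gamma$ is cohomologically minimal and
\[
h(G)=2\lceil b_2(G)/2\rceil .
\]
\end{theorem}

When $\Lambda$ is complete, $G$ is the random RAAG studied by Costa and Farber \cite{CF}, and $p=\frac12$ gives the uniform distribution on graphs with $n$ labeled vertices. Proposition \ref{threshold} shows that the formula fails when $C$ is replaced by a small constant and $p$ is at the bottom of the range. Taking $p=1$ gives a statement with no probability in it: the formula holds for every large graph of minimum degree at least $\frac{399}{400}n$. The groups $\Z^n$, for large $n$, are a special case.

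The next two theorems apply to every graph. Call two edges of $\Gamma$ \emph{opposite} if they are disjoint and their endpoints span a 4-clique. Let $\rho(\Gamma)$ be the largest size of a set $E_0\subset E(\Gamma)$ which admits an injection $\phi\colon E_0\to E(\Gamma)$ with $\phi(e)$ opposite to $e$ for all $e$. Finding $\rho(\Gamma)$ is a bipartite matching problem, so it takes polynomial time. Let $\Gamma[t]$ be obtained by replacing each vertex with $t$ pairwise non-adjacent vertices and each edge with a complete bipartite graph. Its RAAG is the graph product over $\Gamma$ of free groups of rank $t$.

\begin{theorem}\label{blowup}
Let $\Gamma$ be any graph and let $t$ be a positive multiple of $58$. Then $G=G_{\Gamma[t]}$ is cohomologically minimal, and
\[
h(G)=t^2\bigl(2|E(\Gamma)|-\rho(\Gamma)\bigr).
\]
\end{theorem}

The double of a thickened presentation complex has $b_2=2b_2(G)$, so Conjecture \ref{conjecture} predicts that one can improve on the double by $m_2(G)$. We do not prove this for every graph, but the prediction is always right up to a constant factor.

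\begin{theorem}\label{constant}
For every RAAG $G$,
\[
\tfrac1{15}\,m_2(G)\le 2b_2(G)-h(G)\le m_2(G).
\]
\end{theorem}

Our last theorem goes beyond RAAGs. Write $d(A)$ for the least number of generators of an abelian group $A$.

\begin{theorem}\label{stable}
Let $G$ be a finitely presented group with $H_1(G)$ torsion-free, and put
\[
d_k=d(H_2(G))+k\,b_1(G)+\tbinom k2 .
\]
For all sufficiently large $k$,
\[
d_k\le h(G\times\Z^k)\le 2\lceil d_k/2\rceil .
\]
In particular $h(G\times \Z^k)=d_k$ for all large $k$ in two of the four residue classes modulo $4$.
\end{theorem}

Thus, for such groups, every obstruction other than ordinary homology and parity disappears after multiplying by a large free abelian group. This applies, for instance, to all finitely presented perfect groups.

All the upper bounds come from one construction, which yields smooth manifolds of signature zero. Kirk and Livingston add relations to a fundamental group by gluing in a 4-torus. We glue in $S^1\times Y$, where $Y$ is an open book. This makes one element commute with $k$ others at the usual cost of $2k$, and it imposes the $k$ relations of $\pi_1(Y)$ at no further cost. The monodromy can be chosen so that these are prescribed commutators. The minimum $b_2$ problem for $G_\Gamma$ then becomes a problem of matching edges of $\Gamma$ with opposite edges.

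Section \ref{obstruction} recalls the lower bounds. Section \ref{tools} develops the construction and proves Theorem \ref{constant}. Theorems \ref{blowup} and \ref{random} are proved in Section \ref{families}, and Theorem \ref{stable} in Section \ref{products}.

\section{The cohomological obstruction}\label{obstruction}

If $M\in\mathcal M(G)$, then $H_1(M)\cong H_1(G)$. By Hopf's theorem $H_2(M)\to H_2(G)$ is onto, and $H^2(G;\Z_2)\to H^2(M;\Z_2)$ is injective. Poincar\'e duality gives
\begin{equation}\label{euler}
\chi(M)=2-2b_1(G)+b_2(M),
\end{equation}
and shows that $H_2(M)$ is torsion-free when $H_1(G)$ is. Consequently
\begin{equation}\label{hopf}
d(H_2(G))\le h(G)\qquad\text{whenever $H_1(G)$ is torsion-free.}
\end{equation}

The ring $H^*(G_\Gamma;\Z_2)$ is the exterior algebra on the vertices, modulo products of non-adjacent vertices \cite{CD}. So $H^2(G_\Gamma;\Z_2)$ has a basis $\{z_e\}$ indexed by edges, and $z_e\cup z_f\neq0$ exactly when $e$ and $f$ are opposite. The next lemma is due to Hildum \cite{Hil}, apart from the comparison with $\rho$.

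\begin{lemma}\label{lower}
If $G=G_\Gamma$, then $m_2(G)\le\rho(\Gamma)$ and
\[
2\lceil b_2(G)/2\rceil\le 2b_2(G)-m_2(G)\le h(G).
\]
\end{lemma}

\begin{proof}
Write (\ref{form}) as a matrix in the basis $\{z_e\}$. A nonzero $r\times r$ minor has a nonzero term in its expansion, and that term is an injection taking $r$ edges to opposite edges. Hence $m_2(G)\le\rho(\Gamma)$. The matrix is symmetric with zero diagonal, so over $\Z_2$ its rank is even. This gives the first inequality in the display.

For $M\in\mathcal M(G)$, the space $H^2(M;\Z_2)$ has dimension $b_2(M)$ and a nondegenerate intersection form. It contains $U=H^2(G;\Z_2)$, on which the form has rank at most $m_2(G)$. Therefore
\[
b_2(M)-b_2(G)=\dim U^\perp\ge\dim(U\cap U^\perp)\ge b_2(G)-m_2(G).\qedhere
\]
\end{proof}

\section{Tools for 4-manifold constructions}\label{tools}

\subsection{3-manifolds with prescribed relations}

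An open book with planar pages has a natural balanced presentation. These are the Artin presentations of Gonz\'alez-Acu\~na \cite{GA} and Winkelnkemper \cite{Win}. We need to control their relators after mapping to a group in which some of the generators commute.

\begin{lemma}\label{openbook}
Let $w_1,\dotsc,w_k$ be elements of a group $H$. Let $H_i$ be the subgroup generated by those $w_j$, $j\ne i$, which commute with $w_i$, and choose any $u_i\in[H_i,H_i]$. Then there is a closed oriented 3-manifold $Y$ with a presentation
\[
\pi_1(Y)=\langle x_1,\dotsc,x_k\mid \ell_1,\dotsc,\ell_k\rangle
\]
such that $\ell_i(w_1,\dotsc,w_k)=u_i$ for each $i$.
\end{lemma}

\begin{proof}
Let $P$ be a disk with $k$ holes, based on its outer boundary, with inner boundary circles $\partial_1,\dotsc,\partial_k$ oriented counterclockwise. Join the base point to $\partial_i$ by an arc $\gamma_i$, keeping these arcs otherwise disjoint. The loops $x_i=\gamma_i\partial_i\gamma_i^{-1}$ freely generate $\pi_1(P)$. For a diffeomorphism $f$ of $P$ which is the identity on $\partial P$, put $\ell_i(f)=f(\gamma_i)\gamma_i^{-1}\in\pi_1(P)$. Then
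\begin{equation}\label{cocycle}
f_*(x_i)=\ell_i(f)\,x_i\,\ell_i(f)^{-1},\qquad \ell_i(f\circ g)=f_*(\ell_i(g))\,\ell_i(f).
\end{equation}

Let $Y_f$ be the open book with page $P$ and monodromy $f$. In the fundamental group of the mapping torus, filling in the outer boundary kills the stable letter, and filling in the $i$th inner boundary then kills $\ell_i(f)$. The relations $f_*(x_i)=x_i$ are consequences of these, by (\ref{cocycle}). Thus $\pi_1(Y_f)=\langle x_1,\dotsc,x_k\mid\ell_1(f),\dotsc,\ell_k(f)\rangle$.

Define $\theta\colon\pi_1(P)\to H$ by $\theta(x_i)=w_i$, and call $f$ \emph{neutral} if $\theta\circ f_*=\theta$. Equivalently, $\theta\ell_i(f)$ commutes with $w_i$ for every $i$. The neutral diffeomorphisms form a group. By (\ref{cocycle}), the map
\[
f\mapsto(\theta\ell_1(f),\dotsc,\theta\ell_k(f))
\]
is an anti-homomorphism on this group, so its image is a subgroup $\Sigma\subset H^k$. We must show that $(u_1,\dotsc,u_k)\in\Sigma$.

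A Dehn twist about a curve parallel to $\partial_i$ shows that $\Sigma$ contains the tuple with $w_i$ in position $i$ and $1$ elsewhere.

Now suppose that $i\neq j$ and that $w_i$ and $w_j$ commute. Let $P'$ be a regular neighborhood of $\gamma_i\cup\gamma_j\cup\partial_i\cup\partial_j$ which meets each other $\gamma_l$ in an initial segment. It is a pair of pants, with $\pi_1(P')$ generated by $x_i$ and $x_j$. Let $f$ be a Dehn twist about a curve $\delta\subset P'$ parallel to the third boundary component. Each $\ell_l(f)$ lies in $\pi_1(P')$. Since $w_i$ and $w_j$ commute, $\theta\ell_l(f)$ depends only on the class of $\ell_l(f)$ in $H_1(P')$. With a suitable direction of twisting, this class is $[\delta]=[x_i]+[x_j]$ times the intersection number of $\gamma_l\cap P'$ with $\delta$. That number is $1$ for $l=i,j$. It is $0$ for other $l$, because both ends of $\gamma_l\cap P'$ then lie on the third boundary component. So $f$ is neutral, and its tuple has $w_iw_j$ in positions $i$ and $j$ and $1$ elsewhere.

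Dividing by the two boundary twists, we find in $\Sigma$ the tuple $\sigma_{ij}$ with $w_j$ in position $i$, with $w_i$ in position $j$, and with $1$ elsewhere. Fix $i$ and consider the subgroup generated by all such $\sigma_{ij}$. Its projection to position $i$ is $H_i$, and its projection to any other position is cyclic. Its commutator subgroup is therefore exactly $[H_i,H_i]$, placed in position $i$. Taking the product over $i$ finishes the proof.
\end{proof}

\subsection{Star reductions}

A \emph{star} in a group is a tuple of elements $(c;w_1,\dotsc,w_k)$. We call $c$ its \emph{center} and the $w_i$ its \emph{leaves}.

\begin{theorem}\label{star}
Let $M$ be a closed oriented smooth 4-manifold. Take finitely many stars in $\pi_1(M)$, with $K$ leaves in total, and let $H$ be the quotient of $\pi_1(M)$ in which each center commutes with its leaves. For each leaf $w$, let $H_w\subset H$ be generated by the other leaves of the same star which commute with $w$ in $H$, and choose $u_w\in[H_w,H_w]$. Then there is a closed oriented smooth 4-manifold $M'$, with the same signature as $M$, such that
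\[
\pi_1(M')=H/\langle\!\langle u_w\rangle\!\rangle,\qquad \chi(M')=\chi(M)+2K.
\]
\end{theorem}

\begin{proof}
For a star $(c;w_1,\dotsc,w_k)$, apply Lemma \ref{openbook} to the images of its leaves in $H$ to obtain $Y$. Take the connected sum with $S^1\times Y$, and let $z$ generate the circle factor. Perform surgery on $k+1$ disjoint circles representing $zc^{-1}$ and the elements $x_iw_i^{-1}$. The Euler characteristic changes by $-2+2(k+1)=2k$, and the signature is unchanged. The net effect on the fundamental group is to impose the relations $[c,w_i]=1$ and $\ell_i(w_1,\dotsc,w_k)=1$.

Do this for every star. The relations of the first kind, taken together, give $H$. In $H$ the relators of the second kind are the elements $u_w$.
\end{proof}

\begin{remark}
With $T^3$ in place of $Y$, the gluing above is the 4-reduction of \cite{KL}. Other summands of the form $S^1\times Y$, notably $T^2\times\Sigma_g$, appear in \cite{KL,Hil}. The gain here comes from Lemma \ref{openbook}: a leaf may occur in any number of the relators $u_w$, and it is paid for only once.
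\end{remark}

\subsection{Reading the construction from a graph}

\begin{defn}\label{pairing}
A \emph{pairing} in a graph $\Gamma$ consists of a partition $E(\Gamma)=L\sqcup R$, an orientation of the edges in $R$, and an injection $L\to R$, subject to the following condition. If $ab\in L$ is sent to $c\to d$, then $a,b,c,d$ are distinct, the oriented edges $c\to a$ and $c\to b$ belong to $R$, and the edges $da$ and $db$ belong to $R$ with either orientation. The \emph{size} of the pairing is $|L|$.
\end{defn}

\begin{corollary}\label{realize}
If $\Gamma$ has a pairing of size $|L|$, then there is a smooth $M\in\mathcal M(G_\Gamma)$ of signature zero with $b_2(M)=2b_2(G_\Gamma)-2|L|$.
\end{corollary}

\begin{proof}
Begin with a connected sum of $n$ copies of $S^1\times S^3$, one for each vertex. At each vertex $c$ with an outgoing edge in $R$, take the star whose leaves are the vertices $d$ with $c\to d$ in $R$. There are $|R|$ leaves in total, and $H$ is the RAAG with edge set $R$. If $c\to d$ is the image of $ab\in L$, then $a$ and $b$ are leaves at $c$ which commute with $d$ in $H$. So we may assign the relator $[a,b]$ to the leaf $d$ of this star. Assign $1$ to all other leaves. Theorem \ref{star} gives a manifold with fundamental group $G_\Gamma$ and Euler characteristic $2-2n+2|R|$. By (\ref{euler}), its second Betti number is $2|R|$.
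\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Let $G=G_\Gamma$. The upper bound is Lemma \ref{lower}. For the lower bound, take $\phi\colon E_0\to E(\Gamma)$ with $|E_0|=\rho(\Gamma)$. Order the vertices at random, and orient each edge from its earlier to its later endpoint. Independently, mark each edge with probability $\frac16$. Put $e\in E_0$ into $L$ if it is the only marked edge in the 4-clique spanned by $e$ and $\phi(e)$, and the earliest vertex of that clique lies on $\phi(e)$.

Unmarked edges lie outside $L$, so the restriction of $\phi$ to $L$ defines a pairing. Its expected size is
\[
\tfrac12\cdot\tfrac16\cdot\left(\tfrac56\right)^5\rho(\Gamma)\ge\tfrac1{30}\rho(\Gamma).
\]
Corollary \ref{realize} and Lemma \ref{lower} now give $2b_2(G)-h(G)\ge\frac1{15}\rho(\Gamma)\ge\frac1{15}m_2(G)$.
\end{proof}

\section{Cohomologically minimal RAAGs}\label{families}

\subsection{Graph products of free groups}

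We build a pairing from a fixed pattern of power residues, in the manner of the difference families of design theory \cite{Wil}. The nonzero fourth powers in $\F_{29}$ form the group
\[
D=\{1,7,16,20,23,24,25\}.
\]
The nonzero squares are $D\sqcup-D$. We will use the following facts: $7$ and $24$ lie in $D$; the differences $7-1=8^2$ and $24-1=9^2$ are squares; and $24-7=17$ is not a square. In particular, the non-squares are $17D\sqcup-17D$.

\begin{proof}[Proof of Theorem \ref{blowup}]
By K\"onig's theorem, $\rho(\Gamma)$ is the least number of rows and columns needed to cover the nonzero entries of the matrix recording which edges are opposite. There are $t^2$ edges of $\Gamma[t]$ over each edge of $\Gamma$, and opposite edges lie over opposite edges. Lifting a cover gives $\rho(\Gamma[t])\le t^2\rho(\Gamma)$. By Lemma \ref{lower},
\[
t^2\bigl(2|E(\Gamma)|-\rho(\Gamma)\bigr)\le 2b_2(G)-m_2(G)\le h(G).
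\]
By Corollary \ref{realize}, it remains to find a pairing in $\Gamma[t]$ of size $\frac12t^2\rho(\Gamma)$.

Write $t=29u$ with $u$ even, and label the vertices over $v$ as $(v,k,i)$ with $k\in\F_{29}$ and $i\in\Z/u$. Call the edge joining $(v,k,i)$ to $(w,l,j)$ \emph{light} if $l-k$ is a non-square, or if $k=l$ and $i\equiv j\pmod 2$. Exactly half of the edges over each edge of $\Gamma$ are light. If $l-k\in D$, orient the edge from $(v,k,i)$ to $(w,l,j)$. Orient the edges not covered by this rule arbitrarily.

Take $\phi\colon E_0\to E(\Gamma)$ with $|E_0|=\rho(\Gamma)$, and let $L$ consist of the light edges over $E_0$. For each $e\in E_0$, name the endpoints so that $e=ab$ and $\phi(e)=cd$. For $k\in\F_{29}$, $y\in D$ and $i,j\in\Z/u$, make the assignments
\begin{align*}
\{(a,k+7y,i),\,(b,k+24y,j)\}&\ \longmapsto\ (c,k,i)\to(d,k+y,j),\\
\{(a,k+24y,i),\,(b,k+7y,j)\}&\ \longmapsto\ (d,k,i)\to(c,k+y,j),
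\end{align*}
and, when $i\equiv j\pmod 2$,
\[
\{(a,k+1,i),\,(b,k+1,j)\}\ \longmapsto\ \{(c,k,i),\,(d,k,j+1)\}.
\]
Each light edge over $e$ occurs exactly once on the left. The edges on the right are distinct, lie over $\phi(e)$, and are not light. Since $\phi$ is injective, we have an injection from $L$ to its complement.

We check Definition \ref{pairing}. The four connecting edges exist because $a,b,c,d$ span a clique. In the first two lines, the edges from the tail have differences $7y,24y\in D$, so they are not light and point away from the tail. The edges from the head have differences $6y$ and $23y$, which are nonzero squares, so they are not light. In the third line all four connecting edges have difference $1\in D$, so either orientation of the image will do.
\end{proof}

The ranks need not be equal. If each vertex group is free of rank divisible by $58$, the graph product is $G_{\Gamma'[58]}$ for a suitable graph $\Gamma'$, and so it is cohomologically minimal.

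\begin{example}
Let $\Gamma$ consist of two 4-cliques sharing a triangle. It has nine edges and $\rho(\Gamma)=6$. For $t$ divisible by $58$, the group $G_{\Gamma[t]}$ has $b_2=9t^2$ and $h=12t^2$.

For a single 4-clique we obtain $h(F_t\times F_t\times F_t\times F_t)=6t^2$. The formula needs some restriction on $t$, since Hildum finds $h=26$ when $t=2$ \cite[Section 7]{Hil}.
\end{example}

\subsection{Random graphs}

To prove Theorem \ref{random} we need a pairing that uses half of the edges. The main step is to find a perfect matching between two random sets of edges, with the connecting edges drawn from a third. Throughout, $\Lambda$ is as in the theorem, $n$ is large, and
\[
m_0=\lceil C_0n^{8/5}(\log n)^{1/5}\rceil,
\]
where $C_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{matching}
Let $m_0\le m\le2m_0$. Choose disjoint $m$-element sets $S,L,R\subset E(\Lambda)$ uniformly at random, and orient their edges independently and uniformly. With probability at least $1-n^{-2}$, there is a bijection $L\to R$ such that whenever $ab$ is sent to $cd$, the oriented edges $c\to a$, $c\to b$, $d\to a$ and $d\to b$ all lie in $S$.
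\end{lemma}

Besides the usual Chernoff bounds for binomial variables, we use two inequalities of Tropp. Here $\|\cdot\|$ is the operator norm, and the $Z_i$ are finitely many independent random real matrices of the same shape.

\begin{itemize}
\item[(B)] \cite[Theorem 1.6]{Tro}. Suppose that the $Z_i$ have at most $n$ rows and columns, $\E Z_i=0$ and $\|Z_i\|\le1$. Suppose also that $\sum\E Z_iZ_i^T$ and $\sum\E Z_i^TZ_i$ have norm at most $\sigma^2$. Then $\|\sum Z_i\|\ge x$ has probability at most $2n\exp\bigl(-x^2/(2\sigma^2+\frac23x)\bigr)$.

\item[(C)] \cite[Theorem 1.1]{Tro}. Suppose that the $Z_i$ are positive semidefinite of size at most $n^2$, with $\|Z_i\|\le r$ and $\|\sum\E Z_i\|\le\mu$. For $x\ge6\mu$, the event $\|\sum Z_i\|\ge x$ has probability at most $n^22^{-x/r}$. In particular, $\|\sum Z_i\|\le6\mu+40r\log n$ except with probability $n^{-20}$.
\end{itemize}

The telescoping in Step 2 below resembles the analysis of swap walks on high-dimensional expanders \cite{AJT,DD}. The passage to a random submatrix in Step 3 is in the style of Rudelson and Vershynin \cite{RV}.

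\begin{proof}[Proof of Lemma \ref{matching}]
Put
\[
\tau=\frac{m}{2|E(\Lambda)|},\qquad \kappa=n\tau^2,\qquad \lambda=n^2\tau^5=\tau\kappa^2 .
\]
Then $\tau\to0$, $\kappa\ge n^{1/5}$, $\lambda\ge C_0^5\log n$ and $\tau^4m\le\lambda$.

We work in an independent model. Each edge of $\Lambda$ is placed in one of $S,L,R$ with one of its two orientations, each of these six outcomes having probability $\tau$, and is otherwise unused. A binomial variable with integer mean is most likely to equal its mean. Applying this to $|S|$, $|L|$ and $|R|$ in turn shows that $|S|=|L|=|R|=m$ has probability at least $n^{-6}$. Conditioning on this event gives the distribution in the lemma.

Call an event \emph{likely} if it fails with probability $O(n^{-10})$ in the independent model. It suffices to produce likely events which, together with $|L|=|R|=m$, imply the conclusion.

\medskip
\noindent\emph{Step 1: degrees.}
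For $a\ne b$, let $I(a,b)$ and $O(a,b)$ be the sets of common in-neighbors and common out-neighbors of $a$ and $b$ in $S$. The following are likely to hold for all $a\neq b$.
\begin{enumerate}
\item[(i)] Every in-degree and out-degree in $S$ is at most $2n\tau$.
\item[(ii)] Each of $I(a,b)$ and $O(a,b)$ has between $0.99\kappa$ and $1.01\kappa$ members. No vertex fails to be adjacent in $\Lambda$ to more than $0.01\kappa$ of them.
\item[(iii)] The number of edges of $R$ inside $I(a,b)$ is between $0.9\lambda$ and $1.1\lambda$. So is the number of edges of $L$ inside $O(a,b)$.
\end{enumerate}
Indeed, the quantities in (i) and (ii) are binomial, with means at most $n\tau$, between $0.995\kappa$ and $\kappa$, and at most $\kappa/400$, respectively. Chernoff's bound and a union bound apply.

For (iii), first reveal the edges at $a$ and $b$. If (ii) holds for $I(a,b)$, this set spans between $\frac12(0.99)(0.98)\kappa^2$ and $\frac12(1.01)^2\kappa^2$ edges of $\Lambda$. Each lies in $R$ independently with probability $2\tau$. The count is thus binomial with mean between $0.97\lambda$ and $1.03\lambda$, and Chernoff's bound suffices because $C_0$ is large. The same argument works for $O(a,b)$.

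\medskip
\noindent\emph{Step 2: the matrix of all possible partners.}
Let $X_{uv}$ be $1$ if $u\to v$ lies in $S$ and $0$ otherwise. Let $A$ be the adjacency matrix of $\Lambda$, and put $W=X-\tau A$. It is likely that
\begin{equation}\label{W}
\|W\|\le\sqrt{n\tau}\,\log n
\qquad\text{and}\qquad
\|W^{(a,c)}\|\le\sqrt\kappa\,\log n\quad\text{for all }a\neq c.
\end{equation}
Here $W^{(a,c)}$ is the submatrix with rows $\{d\ne c\mid X_{da}=1\}$ and columns $\{b\ne a\mid X_{cb}=1\}$.

To see this, write $W$ as a sum of independent matrices, one for each edge of $\Lambda$, and apply (B) with $\sigma^2=n\tau$. For $W^{(a,c)}$, first reveal the edges at $a$ and $c$. The entries of $W^{(a,c)}$ involve none of these edges, and by (i) we may assume that it has at most $2n\tau$ rows and columns. Now apply (B) with $\sigma^2=2\kappa$.

Define matrices $B$ and $\bar B$, with rows and columns indexed by ordered pairs of distinct vertices, by
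\[
B_{(a,b),(c,d)}=X_{ca}X_{cb}X_{da}X_{db},\qquad \bar B_{(a,b),(c,d)}=B_{(a,b),(c,d)}-\tau^4 .
\]
We claim that (i), (ii) and (\ref{W}) imply
\begin{equation}\label{Bbar}
\|\bar B\|\le\kappa^2/80 .
\end{equation}
We have the identity
\begin{align*}
B_{(a,b),(c,d)}-\tau^4A_{ca}A_{cb}A_{da}A_{db}
={}&X_{ca}X_{cb}X_{da}W_{db}+\tau X_{ca}X_{cb}W_{da}A_{db}\\
&+\tau^2X_{ca}W_{cb}A_{da}A_{db}+\tau^3W_{ca}A_{cb}A_{da}A_{db}.
\end{align*}
Let $f$ and $g$ be unit vectors, extended by $f(a,a)=g(c,c)=0$. Multiply the four terms on the right by $f(a,b)g(c,d)$ and sum, obtaining $\Sigma_1,\dotsc,\Sigma_4$. In each sum, fix the two vertices that do not index $W$, use (\ref{W}) on the other two, and then apply the Cauchy-Schwarz inequality with (i) and (ii):
\begin{align*}
|\Sigma_1|&\le\sqrt\kappa\log n\sum_{c,a}X_{ca}\Bigl(\sum_bX_{cb}f(a,b)^2\Bigr)^{\frac12}\Bigl(\sum_dX_{da}g(c,d)^2\Bigr)^{\frac12}\le 2\kappa\sqrt\kappa\log n,\\
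|\Sigma_2|&\le\tau\|W\|\sum_{c,b}X_{cb}\Bigl(\sum_aX_{ca}f(a,b)^2\Bigr)^{\frac12}\Bigl(\sum_dg(c,d)^2\Bigr)^{\frac12}\le\tau\|W\|\sqrt{2\kappa}\sqrt{2n\tau},\\
|\Sigma_3|&\le\tau^2\|W\|\sum_{d,a}\Bigl(\sum_bf(a,b)^2\Bigr)^{\frac12}\Bigl(\sum_cX_{ca}g(c,d)^2\Bigr)^{\frac12}\le\tau^2\|W\|\sqrt n\sqrt{2n\tau},\\
|\Sigma_4|&\le\tau^3\|W\|\sum_{d,b}\Bigl(\sum_af(a,b)^2\Bigr)^{\frac12}\Bigl(\sum_cg(c,d)^2\Bigr)^{\frac12}\le\tau^3\|W\|\,n .
\end{align*}
Each bound is at most $2\kappa^{3/2}\log n$. Next, every row of $A$ has at most $n/400$ zeros. So the nonnegative matrix with entries $1-A_{ca}A_{cb}A_{da}A_{db}$ has row and column sums at most $n^2/100$, and hence norm at most $n^2/100$. Altogether $\|\bar B\|\le8\kappa^{3/2}\log n+\kappa^2/100$, which proves (\ref{Bbar}).

\medskip
\noindent\emph{Step 3: restricting to $L$ and $R$.}
Regard $L$ and $R$ as sets of ordered pairs. Let $\bar B_L$ consist of the rows of $\bar B$ indexed by $L$, and let $\bar B_{L,R}$ consist of the columns of $\bar B_L$ indexed by $R$.

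Condition on $S$, assuming (ii) and (\ref{Bbar}). Every row of $\bar B$ has squared length at most $(1.01\kappa)^2+n^2\tau^8\le2\kappa^2$. The edges outside $S$ are still independent, and each ordered pair lies in $L$ with probability at most $2\tau$. Thus $\bar B_L^T\bar B_L$ is a sum of independent positive semidefinite matrices, one for each edge, each of norm at most $2\kappa^2$. Its expectation has norm at most $2\tau\|\bar B\|^2$. By (C), it is likely that
\[
\|\bar B_L\|^2\le12\tau\kappa^4/6400+80\kappa^2\log n .
\]

Now condition on $L$ as well, assuming the second part of (iii). Every column of $\bar B_L$ has squared length at most $1.1\lambda+n^2\tau^8\le2\lambda$. The same argument, applied to the columns, shows that it is likely that
\[
\|\bar B_{L,R}\|^2\le12\tau\|\bar B_L\|^2+80\lambda\log n\le(0.15\lambda)^2+1040\lambda\log n\le(\lambda/4)^2 .
\]
The last inequality holds because $C_0$ is large.

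\medskip
\noindent\emph{Step 4: the matching.}
Suppose that all the likely events above hold and that $|L|=|R|=m$. Form the bipartite graph on $L\sqcup R$ in which $(a,b)$ is joined to $(c,d)$ when $B_{(a,b),(c,d)}=1$. We want a perfect matching. By (iii), every degree is at least $0.9\lambda$.

If there is no perfect matching, Hall's theorem gives $U\subset L$ and $U'\subset R$ with $|U|+|U'|=m+1$ and no edge between them. The rest of the argument is symmetric in $L$ and $R$, so assume $|U|\le|U'|$. Every edge at $U$ ends in $V=R\setminus U'$, and $|V|=|U|-1<m/2$. Counting these edges and using Step 3,
\[
0.9\lambda|U|\le\tau^4|U||V|+\tfrac\lambda4\sqrt{|U||V|}\le\left(\tfrac\lambda2+\tfrac\lambda4\right)|U| .
\]
Since $U$ is nonempty, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
If $C$ is large compared with $C_0$, then with probability tending to $1$ the number $N$ of edges of $\Gamma$ is at least $6m_0$. Condition on such a value of $N$, so that $E(\Gamma)$ is a uniformly random $N$-element subset of $E(\Lambda)$. Write $\lfloor N/2\rfloor$ as a sum $s_1+\dots+s_r$ with $r\ge3$ and $m_0\le s_i\le2m_0$. Note that $r\le n$.

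Partition $E(\Gamma)$ uniformly at random into sets $L_1,R_1,\dotsc,L_r,R_r$ with $|L_i|=|R_i|=s_i$, leaving one edge over if $N$ is odd. Orient all edges at random. With indices taken modulo $r$, let $S_i$ be a uniformly random $s_i$-element subset of $R_{i+1}\cup R_{i+2}$. Each triple $(S_i,L_i,R_i)$ has the distribution in Lemma \ref{matching}. So with probability at least $1-1/n$, the lemma supplies a bijection $L_i\to R_i$ for every $i$.

Let $L=\bigcup L_i$. The sets $S_i$ are disjoint from $L$, so the bijections combine to give a pairing of size $\lfloor N/2\rfloor$. Corollary \ref{realize} gives $h(G)\le2\lceil N/2\rceil$. Hence both inequalities in the display of Lemma \ref{lower} are equalities.
\end{proof}

\subsection{The density is optimal}

\begin{prop}\label{threshold}
Let $\Gamma$ be the random graph on $n$ vertices with edge probability $p$. Suppose that $n^2p\to\infty$ and $n^2p^5\le\frac1{200}\log n$. Then $h(G_\Gamma)\ge b_2(G_\Gamma)+2$ with probability tending to $1$.
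\end{prop}

\begin{proof}
By Lemma \ref{lower}, it suffices to find two edges that lie in no 4-clique, for then $\rho(\Gamma)\le b_2(G_\Gamma)-2$. If $n^2p^5\le1/\log n$, the expected number of 4-cliques is $o(n^2p)$, and almost every edge will do.

Otherwise $p=n^{-2/5+o(1)}$. Fix a set $U$ of $\lceil n^{0.22}\rceil$ vertices and reveal the edges meeting $U$. By Chernoff's bound and first moment estimates, the following hold with probability tending to $1$. The edges inside $U$ are pairwise disjoint, and there are $n^{0.04+o(1)}$ of them. Their sets of common neighbors, which then lie outside $U$, are pairwise disjoint and have size at most $2np^2$. Each of these sets spans no edge with probability at least $(1-p)^{2n^2p^4}\ge n^{-0.02}$, independently of the others. So with probability tending to $1$, at least two of the edges inside $U$ lie in no 4-clique.
\end{proof}

\section{Products with free abelian groups}\label{products}

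For a general group, a presentation may need many more relators than $H_2$ accounts for. We absorb the excess into the commutation relations of $\Z^k$. The use of a direct factor for such a purpose is in the spirit of Harlander's work on the relation gap \cite{Har}. A single star then imposes all the relations that do not come from a RAAG.

\begin{proof}[Proof of Theorem \ref{stable}]
By the K\"unneth formula $d_k=d(H_2(G\times\Z^k))$, so the lower bound is (\ref{hopf}). Since $d_{k+2}-d_k$ is odd, $d_k$ is even for two residue classes modulo $4$. We prove the upper bound.

\medskip
\noindent\emph{A presentation.}
Let $e=b_1(G)$. Choose generators $x_1,\dotsc,x_g$ of $G$ such that the first $e$ give a basis of $H_1(G)$ and the others lie in $[G,G]$. Let $v_{e+1},\dotsc,v_g$ be a basis of $\Z^{g-e}$. In $G\times\Z^{g-e}$, put $y_i=x_i$ for $i\le e$ and $y_i=x_iv_i$ for $i>e$. The subgroup generated by the $y_i$ projects onto $G$, so it contains $[G,G]$. It therefore contains all the $x_i$ and $v_i$, and is the whole group.

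We may replace $G$ by $G\times\Z^{g-e}$, which only shifts $k$. Thus $G=F/N$, where $F$ is free on $\mathcal Y=\{y_1,\dotsc,y_g\}$ and $b_1(G)=g$. It follows that $N\subset[F,F]$, and Hopf's formula gives $H_2(G)=N/[F,N]$. Let $d=d(H_2(G))$, and choose $r_1,\dotsc,r_d\in N$ generating this quotient. Take a finite set of normal generators of $N$, and multiply each by a word in the $r_i$ so that it lies in $[F,N]$. We obtain $z_1,\dotsc,z_m\in[F,N]$ which, together with the $r_i$, normally generate $N$.

\medskip
\noindent\emph{The star.}
Fix $s$ with $s\ge d+m$ and $\binom s2\ge s+g$. Let $T$ be a basis of $\Z^k$. Choose $c\in T$ and disjoint $s$-element sets $T_1,T_2\subset T\setminus\{c\}$. The group $F\times\Z^k$ is the RAAG of a graph $\Gamma_0$ on $\mathcal Y\cup T$ with $gk+\binom k2$ edges. Consider the star with center $c$ and leaves $\mathcal Y\cup T_1\cup T_2$. We assign a relator $u_w$ to each leaf $w$.

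To $d$ of the leaves in $T_1$, assign $r_1,\dotsc,r_d$. For each other leaf $w$ choose an edge $a_wb_w$, inside $T_2$ if $w\in\mathcal Y\cup T_1$ and inside $T_1$ if $w\in T_2$. By the choice of $s$, we can make these edges distinct. Take $m$ of the remaining leaves in $T_1$, and assign to the $j$th of them the relator $[a_w,b_w]z_j$. To every other leaf assign $[a_w,b_w]$.

Let $\Gamma_1$ be obtained from $\Gamma_0$ by deleting the $g+2s$ edges joining $c$ to its leaves and the $g+2s-d$ edges $a_wb_w$. Then
\[
|E(\Gamma_1)|=d_k-2(g+2s).
\]
The number of edges missing from $\Gamma_1$ does not depend on $k$. For large $k$, the proof of Theorem \ref{random} with $\Lambda=\Gamma_1$ and $p=1$ therefore gives a smooth $M\in\mathcal M(G_{\Gamma_1})$ with $b_2(M)=2\lceil d_k/2\rceil-2(g+2s)$.

Any two vertices from different sets among $\mathcal Y$, $T_1$ and $T_2$ are adjacent in $\Gamma_1$. Since $r_i,z_j\in[F,F]$, each $u_w$ satisfies the hypothesis of Theorem \ref{star}. We obtain a manifold $M'$ with $\chi(M')=\chi(M)+2(g+2s)$.

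\medskip
\noindent\emph{The fundamental group.}
All the relations imposed hold in $G\times\Z^k$. We check that they imply the defining relations of this group. In $\pi_1(M')$, every element of $T$ commutes with every element of $\mathcal Y$, and $r_i=1$. The relation $[a_w,b_w]z_j=1$ expresses $z_j$ as a word in $T$, so $z_j$ is central in the image of $F$. The image of $N$ is normally generated by the $z_j$, so it too is central in the image of $F$. Hence $[F,N]$ maps trivially, and in particular $z_j=1$ for all $j$. It follows that $N$ maps trivially and that $[a_w,b_w]=1$ for every chosen edge.

Thus $\pi_1(M')=G\times\Z^k$. Both $M$ and $M'$ have $b_1=g+k$, so (\ref{euler}) gives $b_2(M')=2\lceil d_k/2\rceil$.
\end{proof}

\section{Concluding Remarks}

Our manifolds are smooth and our lower bounds hold for topological manifolds. So wherever $h$ is computed exactly above, the smooth and topological invariants agree, and there is a minimizer of signature zero.

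The constant $\frac{399}{400}$ in Theorem \ref{random} has not been optimized, but it cannot be taken below $\frac34$. Consider the complete 4-partite graph with parts of sizes $s+1,s,s,s$. Every pair of opposite edges includes one of the $3s^2$ edges that miss the largest part. Hence $\rho\le6s^2$, and Lemma \ref{lower} gives $h\ge b_2+3s$. We do not know whether every constant greater than $\frac34$ works.

Two further questions are left open. For random graphs below the density in Theorem \ref{random}, Theorem \ref{constant} determines $2b_2-h$ only up to a constant factor, and Proposition \ref{threshold} does not say whether the group is cohomologically minimal. In Theorem \ref{stable}, when $d_k$ is odd we do not decide in general between $d_k$ and $d_k+1$. Attaining $d_k$ requires a manifold with odd intersection form, which our construction does not supply.

\end{document}
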